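\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Invariance of the Gauss-Bonnet-Chern mass]
{A short proof of the invariance of the Gauss-Bonnet-Chern mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The mass of an asymptotically flat manifold is computed in coordinates, so the first thing to prove about it is that {\it it depends on the metric alone.} For the ADM mass this is a theorem of Bartnik \cite{Bar} and Chru\'sciel \cite{Ch1}. For the Gauss-Bonnet-Chern mass it is a theorem of Ge, Wang and Wu \cite{GWW}; an equivalent invariant was found independently by Li and Nguyen \cite{LN}. This paper gives a short proof of the latter theorem which requires no expansion of the change of coordinates.

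Let $(\cM^n,g)$ be a smooth complete Riemannian manifold. A {\it chart at infinity of order $\tau>0$} is a diffeomorphism $x$ from the complement of a compact set $K\subset\cM$ onto the exterior of a ball in $\R^n$ in which
\[
|g_{ij}-\delta_{ij}|+r|\partial g_{ij}|+r^2|\partial^2 g_{ij}|=O(r^{-\tau}),
\qquad r=|x|.
\]
If there is such a chart, $\cM$ is {\it asymptotically flat of order $\tau$}. For large $r$ the sphere $S_r=\{|x|=r\}$ bounds the compact domain $\cM_r=K\cup\{|x|\le r\}$. We write $\nu$ and $dS$ for the Euclidean outward unit normal and area element of a hypersurface in the chart, and $\omega_{n-1}$ for the area of the unit sphere. Indices after a comma denote partial derivatives, and all repeated indices are summed. Put
\begin{align}
L_2&=\|Rm\|^2-4\|Ric\|^2+R^2,\nonumber\\
P^{ijab}&=R^{ijab}+R^{ja}g^{ib}-R^{jb}g^{ia}-R^{ia}g^{jb}+R^{ib}g^{ja}
+\tfrac12R(g^{ia}g^{jb}-g^{ib}g^{ja}).\label{P}
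\end{align}

\begin{defi}[Gauss-Bonnet-Chern mass \cite{GWW}]
For $n\ge5$, the GBC mass of $g$ in a chart at infinity is
\begin{equation}\label{mass}
m_2=c_2(n)\lim_{r\to\infty}\int_{S_r}P^{ijab}g_{ja,b}\,\nu_i\,dS,
\end{equation}
where $c_2(n)^{-1}=2(n-1)(n-2)(n-3)\omega_{n-1}$.
\end{defi}

The main theorem is the following.

\begin{theo}[\cite{GWW}]\label{main}
Let $(\cM^n,g)$, $n\ge5$, be asymptotically flat of order $\tau>\frac{n-4}3$, with $L_2\in L^1(\cM,g)$. Then the limit \eqref{mass} exists, is finite, and has the same value in all charts at infinity of order greater than $\frac{n-4}{3}$.
\end{theo}

The earlier proofs known to us rest on asymptotic rigidity: any two charts at infinity differ by a Euclidean motion and a term of lower order \cite{Bar,Ch1}. Ge, Wang and Wu substitute this expansion into \eqref{mass} and use the Bianchi identity to recognize the leading error as a divergence. Herzlich \cite{H2} streamlines the computation with the calculus of double forms, and Michel \cite{Mi} gives a general framework for arguments of this type. Li and Nguyen use moving frames and pass to Bartnik's harmonic coordinates.

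The proof below needs neither the rigidity theorem, nor harmonic coordinates, nor the Bianchi identity. It consists of two observations.
\begin{itemize}
\item[(i)] By the product rule, the integral in \eqref{mass} is, up to a constant factor and a negligible error, the flux of $E(X)$. Here $E$ is the Lovelock tensor and $X$ is the dilation field of the chart {\it about any centre at distance $O(r)$ from the origin}.
\item[(ii)] Given two charts, centre both dilation fields {\it at the same point of $S_r$}. Both vanish there and both have covariant derivative close to the identity. Hence they are close on all of $S_r$.
\end{itemize}
No rotation has to be found, since a dilation field is rotation invariant, and the common centre takes care of translations.

With the centre at the origin, the formula in (i) is known. For the ADM mass it goes back to Ashtekar-Hansen \cite{AH} and Chru\'sciel \cite{Ch2}, and direct proofs were given by Miao-Tam \cite{MT} and Herzlich \cite{H1}. For the GBC mass it is due to Wang and Wu \cite{WW}, who obtain it from Chern's forms and a gluing argument. They infer the invariance of the curvature flux from Theorem \ref{main}. We argue in the opposite direction. What we add is (ii), together with a two-line derivation of (i), which is a pointwise, higher order version of the integration by parts in \cite{MT}.

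For completeness we also prove the two theorems of \cite{GWW} on graphs, which extend results of Lam \cite{Lam} for the ADM mass. Let $n\ge5$. A smooth function $f$ is called {\it asymptotically flat} if, for some $\tau>\frac{n-4}3$,
\[
|Df|+r|D^2f|+r^2|D^3f|=O(r^{-\tau/2})\quad\text{as }r\to\infty,
\]
where $D$ is the Euclidean derivative. The metric $g=\delta+df\otimes df$ of its graph is then asymptotically flat of order $\tau$.

\begin{theo}[Positive Mass Theorem \cite{GWW}]\label{pmt}
If $(\cM^n,g)$ is the graph of an asymptotically flat function $f:\R^n\to\R$ and $L_2$ is integrable, then
\[
m_2=\frac{c_2(n)}2\int_{\cM}\frac{L_2}{\sqrt{1+|Df|^2}}\,dV_g .
\]
Thus $m_2\ge0$ whenever $L_2\ge0$.
\end{theo}

In the next statement the graph is understood to be a connected hypersurface of $\R^{n+1}$ which is smooth up to its boundary. This is implicit in \cite{GWW}, where its curvature is evaluated on the boundary. We write $R_\Sigma$ and $H$ for the scalar and mean curvatures of a hypersurface $\Sigma\subset\R^n$.

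\begin{theo}[Penrose Inequality \cite{GWW}]\label{pen}
Let $\Omega\subset\R^n$ be a bounded open set whose boundary $\Sigma$ has smooth convex components $\Sigma_1,\dots,\Sigma_l$. Let $(\cM^n,g)$ be the graph of an asymptotically flat function $f$ on $\R^n\setminus\Omega$ which is constant on each $\Sigma_i$ and has $|Df|\to\infty$ at $\Sigma$. If $L_2$ is integrable, then
\begin{align*}
m_2-\frac{c_2(n)}2\int_{\cM}\frac{L_2\,dV_g}{\sqrt{1+|Df|^2}}
&\ge\frac14\sum_{i}\bigg(\frac{\int_{\Sigma_i}R_\Sigma}{(n-1)(n-2)\omega_{n-1}}\bigg)^{\frac{n-4}{n-3}}\\
&\ge\frac14\sum_{i}\bigg(\frac{\int_{\Sigma_i}H}{(n-1)\omega_{n-1}}\bigg)^{\frac{n-4}{n-2}}\\
&\ge\frac14\sum_{i}\bigg(\frac{|\Sigma_i|}{\omega_{n-1}}\bigg)^{\frac{n-4}{n-1}}
\ge\frac14\bigg(\frac{|\Sigma|}{\omega_{n-1}}\bigg)^{\frac{n-4}{n-1}}.
\end{align*}
If in addition $L_2\ge0$, then
\[
m_2\ge\frac14\bigg(\frac{\int_{\Sigma}R_\Sigma}{(n-1)(n-2)\omega_{n-1}}\bigg)^{\frac{n-4}{n-3}}
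\ge\frac14\bigg(\frac{|\Sigma|}{\omega_{n-1}}\bigg)^{\frac{n-4}{n-1}}.
\]
Equality holds throughout for the Schwarzschild type metric
\begin{equation}\label{sch}
\big(1-2m\rho^{-\frac{n-4}2}\big)^{-1}d\rho^2+\rho^2g_{\mathbb S^{n-1}},\qquad m>0.
\end{equation}
\end{theo}

Section 2 expresses the curvature quantities by Kronecker deltas, and Section 3 contains the proof of Theorem \ref{main}. Theorems \ref{pmt} and \ref{pen} are proved in Sections 4 and 5. In Section 6 the argument of Section 3 is applied to the masses $m_k$ of all orders, among them the ADM mass.

\section{Lovelock curvatures}

The generalized Kronecker delta $\delta^{i_1\cdots i_t}_{a_1\cdots a_t}=\det(\delta^{i_\alpha}_{a_\beta})$ is skew in its upper indices and in its lower indices, and it satisfies
\begin{equation}\label{trace}
\delta^{s\,i_1\cdots i_t}_{s\,a_1\cdots a_t}=(n-t)\,\delta^{i_1\cdots i_t}_{a_1\cdots a_t}.
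\end{equation}
With the sign convention $R_{ia}=g^{jb}R_{ijab}$ we have
\begin{equation}\label{PL}
{P^{ij}}_{ab}=\tfrac14\,\delta^{ijpq}_{abcd}\,{R_{pq}}^{cd},\qquad
L_2=\tfrac14\,\delta^{ijpq}_{abcd}\,{R_{ij}}^{ab}{R_{pq}}^{cd}.
\end{equation}
Indeed, among the $24$ terms of the determinant, the four which pair $\{a,b\}$ with $\{p,q\}$ give the first term of \eqref{P}. The four which pair $\{a,b\}$ with $\{i,j\}$ give the last term, and the other sixteen give the Ricci terms. The formula for $L_2$ follows by contracting \eqref{P} with $R_{ijab}$.

The second {\it Lovelock tensor} \cite{Lo} is
\begin{equation}\label{E}
E^i_e=-\tfrac18\,\delta^{isjpq}_{eabcd}\,{R_{sj}}^{ab}{R_{pq}}^{cd}.
\end{equation}
It is a field of endomorphisms of $T\cM$ determined by $g$ alone.

In a chart at infinity, the coordinate formula for the curvature gives
\[
{R_{ij}}^{ab}=\tfrac12\big(g_{ja,bi}-g_{ia,bj}-g_{jb,ai}+g_{ib,aj}\big)+O(r^{-2-2\tau}).
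\]
In particular $|Rm|=O(r^{-2-\tau})$ and $|E|=O(r^{-4-2\tau})$. The four terms in the bracket contribute equally when contracted with anything skew in $i,j$ and in $a,b$. Hence in \eqref{PL} and \eqref{E} we may make the substitution
\begin{equation}\label{rule}
{R_{ij}}^{ab}\ \longmapsto\ 2g_{ja,bi}+O(r^{-2-2\tau})
\end{equation}
in every curvature factor.

\section{The Gauss-Bonnet-Chern mass}

Fix a chart at infinity and a point $z\in\R^n$. Let $X=(x^e-z^e)\partial_e$ be the dilation field with centre $z$, and set
\begin{equation}\label{UW}
U^i=\delta^{ijpq}_{abcd}\,g_{ja,b}\,g_{qc,dp},\qquad
W^{si}=\delta^{sijpq}_{eabcd}\,X^e g_{ja,b}\,g_{qc,dp}=-W^{is}.
\end{equation}

\begin{lemm}\label{key}
With constants independent of $z$,
\begin{align}
U^i&=2P^{ijab}g_{ja,b}+O(r^{-3-3\tau}),\label{a}\\
\partial_iU^i&=L_2+O(r^{-4-3\tau}),\label{b}\\
\partial_sW^{si}&=(n-4)U^i+2E^i_eX^e+O(|X|\,r^{-4-3\tau}).\label{c}
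\end{align}
\end{lemm}

\begin{proof}
Differentiate \eqref{UW}. The terms in which the derivative falls on $g_{qc,dp}$ vanish, because partial derivatives commute and the delta is skew in its upper indices. Using $\partial_sX^e=\delta^e_s$ and \eqref{trace}, we are left with
\begin{align*}
\partial_iU^i&=\delta^{ijpq}_{abcd}\,g_{ja,bi}\,g_{qc,dp},\\
\partial_sW^{si}&=(n-4)U^i-\delta^{isjpq}_{eabcd}\,X^eg_{ja,bs}\,g_{qc,dp}.
\end{align*}
All three formulas now follow by substituting \eqref{rule} into \eqref{PL} and \eqref{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumption on $\tau$ says that $n-4-3\tau<0$.

\medskip
\noindent{\bf Step 1. Existence.}
By \eqref{b}, $\partial_iU^i$ is integrable near infinity. The Euclidean divergence theorem therefore shows that
\begin{equation}\label{mu}
\mu=\lim_{t\to\infty}\int_{\partial D_t}U^i\nu_i\,dS
\end{equation}
exists, is finite, and is the same for every exhaustion of $\cM$ by compact smooth domains $D_t$. Taking $D_t=\cM_t$ and using \eqref{a}, we see that the limit \eqref{mass} exists and that $m_2=\frac12c_2(n)\mu$.

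\medskip
\noindent{\bf Step 2. Invariance.}
Let $\hat x$ be a second chart at infinity. We mark its objects by a hat, and let $\tau$ be the smaller of the two orders. The function $|x|$, extended by a constant over a large $\cM_{r_0}$, is Lipschitz on $(\cM,g)$. Following the radial lines of $\hat x$, we get $|x|\le C|\hat x|$ near infinity, and by symmetry $|\hat x|\le C|x|$. So on the sphere $S_r=\{|x|=r\}$ of the first chart, the decay estimates of both charts hold in terms of $r$. Moreover $S_r$ has area $O(r^{n-1})$ for $g$ and for both flat metrics, since these three metrics are uniformly equivalent.

For each large $r$ choose a point $o\in S_r$ and take
\[
X=\big(x^e-x^e(o)\big)\partial_e,\qquad
\hat X=\big(\hat x^e-\hat x^e(o)\big)\hat\partial_e .
\]
Both fields are $O(r)$ on $S_r$. If $\nabla$ is the Levi-Civita connection of $g$, then $\nabla_jX^e=\delta^e_j+\Gamma^e_{js}X^s$, so $\nabla X=\mathrm{Id}+O(r^{-\tau})$ on $S_r$. The same computation in the second chart gives $\nabla\hat X=\mathrm{Id}+O(r^{-\tau})$. Thus $X-\hat X$ vanishes at $o$ and has covariant derivative $O(r^{-\tau})$. Integrating along great circle arcs from $o$, which have length $O(r)$, we obtain
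\begin{equation}\label{close}
|X-\hat X|_g=O(r^{1-\tau})\quad\text{on }S_r .
\end{equation}

Since $W$ is skew, the field $\partial_sW^{si}$ has zero flux through any closed hypersurface: with $dx$ the Euclidean volume form, its flux form is
\[
(\partial_sW^{si})\,\iota_{\partial_i}dx
=d\big(\tfrac12W^{si}\,\iota_{\partial_s}\iota_{\partial_i}dx\big).
\]
Also, if $\nu_g$ and $dS_g$ are the unit normal and area element for $g$, any vector field $Z$ satisfies $g(Z,\nu_g)\,dS_g=\sqrt{\det g}\;Z^i\nu_i\,dS$, and $\sqrt{\det g}=1+O(r^{-\tau})$. Hence integrating \eqref{c} over the same hypersurface $S_r$, once in each chart, gives
\begin{align*}
(n-4)\int_{S_r}U^i\nu_i\,dS&=-2\int_{S_r}g\big(E(X),\nu_g\big)\,dS_g+O(r^{n-4-3\tau}),\\
(n-4)\int_{S_r}\hat U^i\hat\nu_i\,d\hat S&=-2\int_{S_r}g\big(E(\hat X),\nu_g\big)\,dS_g+O(r^{n-4-3\tau}).
\end{align*}
By \eqref{close}, the integrals on the right differ by
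\[
O(r^{n-1}\cdot r^{-4-2\tau}\cdot r^{1-\tau})=O(r^{n-4-3\tau}),
\]
which tends to zero. By Step 1, applied in each chart to the exhaustion $\cM_r$, the left sides tend to $(n-4)\mu$ and $(n-4)\hat\mu$. As $n\ge5$, we conclude that $\mu=\hat\mu$.
\end{proof}

\begin{rema}
The choice of centre matters. Suppose each field were centred at the origin of its own chart. Then already for two charts differing by a translation, $X-\hat X$ would be a nonzero constant vector, and \eqref{close} would fail for $\tau>1$.
\end{rema}

\section{Positive mass theorem for graphs}

The higher mean curvatures of a graph are Euclidean divergences. This classical fact is found in Reilly \cite{Re}; for related mass computations see de Lima-Gir\~ao \cite{dLG} and Wang-Wei \cite{WWei}. We verify the case that we need. For an asymptotically flat function $f$, put
\[
w=\sqrt{1+|Df|^2},\qquad N=\frac{Df}{w},\qquad
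V^i=\delta^{ijpq}_{abcd}\,N^a\,\partial_jN^b\,\partial_pN^c\,\partial_qN^d .
\]

\begin{lemm}\label{graph}
For $g=\delta+df\otimes df$ we have $\partial_iV^i=L_2$ and $V=U+O(r^{-3-3\tau})$.
\end{lemm}

\begin{proof}
Write $f_a$, $f_{ab}$ for the partial derivatives of $f$. Since $g^{ab}=\delta_{ab}-f_af_b/w^2$, the shape operator of the graph is $g^{ab}f_{bi}/w=\partial_iN^a$. The Gauss equation thus reads ${R_{ij}}^{ab}=\partial_iN^a\partial_jN^b-\partial_iN^b\partial_jN^a$, and \eqref{PL} becomes
\[
L_2=\delta^{ijpq}_{abcd}\,\partial_iN^a\,\partial_jN^b\,\partial_pN^c\,\partial_qN^d .
\]
This equals $\partial_iV^i$, because the second derivatives of $N$ drop out by skew symmetry.

Next insert $g_{ja}=\delta_{ja}+f_jf_a$ into \eqref{UW} and discard the terms symmetric in $a,b$ or in $c,d$ or in $p,q$. The result is $U^i=\delta^{ijpq}_{abcd}f_af_{bj}f_{cp}f_{dq}$. The second claim follows, since $N=Df+O(r^{-3\tau/2})$ and $DN=D^2f+O(r^{-1-3\tau/2})$.
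\end{proof}

\begin{proof}[Proof of Theorem \ref{pmt}]
By \eqref{a} and Lemma \ref{graph},
\begin{equation}\label{mV}
m_2=\frac{c_2(n)}2\lim_{r\to\infty}\int_{S_r}V^i\nu_i\,dS .
\end{equation}
The divergence theorem turns the limit into $\int_{\R^n}L_2\,dx$, and $dx=dV_g/w$.
\end{proof}

\section{Penrose inequality for graphs}

Let $\nu$ be the unit normal of $\Sigma$ pointing out of $\Omega$. Let $H_j$ be the $j$-th elementary symmetric function of the principal curvatures of $\Sigma\subset\R^n$, so that $H_0=1$, $H_1=H$ and $2H_2=R_\Sigma$.

\begin{prop}\label{bdry}
In the setting of Theorem \ref{pen}, with or without convexity,
\[
m_2=\frac{c_2(n)}2\int_{\cM}\frac{L_2}{w}\,dV_g+3c_2(n)\int_\Sigma H_3\,dS .
\]
\end{prop}

\begin{proof}
The flux form $\eta=\iota_Vdx$ can be written as
\[
\eta=\frac{1}{(n-4)!}\,\varepsilon_{abcd\,e_5\cdots e_n}\,
N^a\,dN^b\wedge dN^c\wedge dN^d\wedge dx^{e_5}\wedge\dots\wedge dx^{e_n},
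\]
where $\varepsilon$ is the permutation symbol; to check this, multiply both sides by $dx^i$ on the left. Since $(-N,1/w)$ is the unit normal of the graph, $N$ and hence $\eta$ are smooth on $\cM$ up to the boundary. Each boundary component is a vertical translate of some $\Sigma_i$, and $1/w=0$ on it. Therefore $N=\pm\nu$ there, with a constant sign.

The pull-back of $\eta$ to the boundary depends only on the boundary values of $N$, and it is even in $N$. We may therefore compute it with $N$ replaced by $\nu$, extended to be constant along normal lines. At a given point take $\nu$ and the principal directions as coordinate axes. Then $D\nu=\mathrm{diag}(0,\kappa_2,\dots,\kappa_n)$, and the pull-back is
\[
\delta^{1jpq}_{1bcd}\,\partial_j\nu^b\,\partial_p\nu^c\,\partial_q\nu^d\,dS=6H_3\,dS .
\]
As $d\eta=L_2\,dx$, Stokes' theorem on the part of $\cM$ over $\{|x|\le r\}$ gives
\[
\int_{S_r}V^i\nu_i\,dS=\int_{\{|x|\le r\}\setminus\Omega}L_2\,dx+6\int_\Sigma H_3\,dS .
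\]
Now let $r\to\infty$ and use \eqref{mV}.
\end{proof}

As in \cite{Lam,GWW}, the boundary term is estimated by the Aleksandrov-Fenchel inequalities \cite[Chapter 7]{Sch}. They state that, for a smooth closed convex hypersurface $\Gamma\subset\R^n$ and
\[
\alpha_j(\Gamma)=\frac{1}{\binom{n-1}{j}\omega_{n-1}}\int_\Gamma H_j\,dS,
\]
the number $\alpha_j(\Gamma)^{1/(n-1-j)}$ is nondecreasing in $j$ for $0\le j\le n-2$.

\begin{proof}[Proof of Theorem \ref{pen}]
The boundary term in Proposition \ref{bdry} equals $\frac14\sum_i\alpha_3(\Sigma_i)$, and for each $\Sigma_i$ we have
\[
\alpha_3\ge\alpha_2^{\frac{n-4}{n-3}}\ge\alpha_1^{\frac{n-4}{n-2}}\ge\alpha_0^{\frac{n-4}{n-1}} .
\]
Together with $\sum t_i^\theta\ge(\sum t_i)^\theta$, valid for $t_i\ge0$ and $0<\theta<1$, this gives the first chain of inequalities. The same subadditivity gives
\[
\sum_i\alpha_2(\Sigma_i)^{\frac{n-4}{n-3}}\ge\Big(\sum_i\alpha_2(\Sigma_i)\Big)^{\frac{n-4}{n-3}},
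\qquad
\sum_i\alpha_2(\Sigma_i)\ge\Big(\sum_i\alpha_0(\Sigma_i)\Big)^{\frac{n-3}{n-1}},
\]
and the second chain follows.

It remains to treat \eqref{sch}. Define $\rho_0$ by $\rho_0^{(n-4)/2}=2m$, and let $\rho(t)$, $t\ge0$, be the maximal solution of
\[
\rho''=\tfrac{n-4}{8m}\,\rho^{(n-6)/2},\qquad \rho(0)=\rho_0,\quad\rho'(0)=0 .
\]
Then $1+\rho'^2=\rho^{(n-4)/2}/(2m)$, and $\rho$ increases to infinity. The smooth hypersurface $\{(x,t):|x|=\rho(t)\}$ has induced metric \eqref{sch}. It is a graph over $\{|x|\ge\rho_0\}$ which satisfies the hypotheses on $f$ with $\tau=\frac{n-4}2$. The field $N$ is radial, with $|N|^2=2m|x|^{-(n-4)/2}$, so
\[
V=(n-1)(n-2)(n-3)\frac{|N|^4\,x}{|x|^4}=4m^2(n-1)(n-2)(n-3)\frac{x}{|x|^n}.
\]
Hence $L_2=\partial_iV^i=0$, and \eqref{mV} gives $m_2=m^2=\frac14\rho_0^{n-4}$. This is the last term of both chains, so all the inequalities are equalities.
\end{proof}

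\section{Generalization}

The argument of Section 3 does not depend on the number of curvature factors. Let $1\le k<n/2$. Write $I=p_1q_1\cdots p_{k-1}q_{k-1}$ and $J=c_1d_1\cdots c_{k-1}d_{k-1}$, and put
\[
\mathcal R_I^J=\prod_{t=1}^{k-1}{R_{p_tq_t}}^{c_td_t},\qquad
G_I^J=\prod_{t=1}^{k-1}g_{q_tc_t,d_tp_t},
\]
with both products equal to $1$ if $k=1$. The curvatures of order $k$ are
\begin{gather*}
{P_{(k)}^{ij}}{}_{ab}=2^{-k}\delta^{ijI}_{abJ}\,\mathcal R^J_I,\qquad
L_k={P_{(k)}^{ij}}{}_{ab}\,{R_{ij}}^{ab},\\
(E^{(k)})^i_e=-2^{-k-1}\delta^{isjI}_{eabJ}\,{R_{sj}}^{ab}\,\mathcal R^J_I,
\end{gather*}
and the corresponding mass \cite{GWW} is
\[
m_k=\frac{(n-2k)!}{2^{k-1}(n-1)!\,\omega_{n-1}}
\lim_{r\to\infty}\int_{S_r}P_{(k)}^{ijab}g_{ja,b}\,\nu_i\,dS .
\]

\begin{theo}[\cite{GWW,LN,H2}]
If $(\cM^n,g)$ is asymptotically flat of order $\tau>\frac{n-2k}{k+1}$ and $L_k$ is integrable, then $m_k$ exists, is finite, and has the same value in all charts at infinity of order greater than $\frac{n-2k}{k+1}$.
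\end{theo}

\begin{proof}
Let $\beta=2k+(k+1)\tau$, so that $\beta>n$. Replace \eqref{UW} by
\[
U^i=\delta^{ijI}_{abJ}\,g_{ja,b}\,G^J_I,\qquad
W^{si}=\delta^{sijI}_{eabJ}\,X^eg_{ja,b}\,G^J_I .
\]
Derivatives of $G^J_I$ again drop out of the divergences by skew symmetry. So \eqref{trace} and \eqref{rule} give, as in Lemma \ref{key},
\begin{align*}
U^i&=2P_{(k)}^{ijab}g_{ja,b}+O(r^{1-\beta}),\\
\partial_iU^i&=L_k+O(r^{-\beta}),\\
\partial_sW^{si}&=(n-2k)U^i+2(E^{(k)})^i_eX^e+O(|X|\,r^{-\beta}).
\end{align*}
Estimate \eqref{close} holds for every $\tau>0$, and $|E^{(k)}|=O(r^{\tau-\beta})$. Steps 1 and 2 therefore apply, with the factor $n-2k$ in place of $n-4$ and with errors $O(r^{n-\beta})$ in place of $O(r^{n-4-3\tau})$.
\end{proof}

The case $k=1$ is the theorem of Bartnik and Chru\'sciel on the ADM mass, under the decay assumptions of the Introduction.

\end{document}
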